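\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\RR{{\mathfrak R}}
\def\OO{{\mathfrak O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fchar}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Non-isogenous superelliptic Jacobians: a short proof]
{A short proof of Zarhin's theorem on non-isogenous superelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime and $K$ a field containing a primitive $\ell$th
root of unity. Take separable polynomials $f,h\in K[x]$ of degree at least
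$4$, with linearly disjoint splitting fields and doubly transitive Galois
groups ($3$-transitive when $\ell$ divides the degree). Zarhin showed that a
nonzero homomorphism between the Jacobians of $y^\ell=f(x)$ and $y^\ell=h(x)$
can exist only in characteristic $p>0$, and only if both are isogenous to
powers of one abelian variety over $\bar\F_p$. His proof rests on the
semisimplicity of Tate modules, due to Faltings, Zarhin and Mori. We give a
short proof in which that theorem is replaced by a finite sum over the Galois
conjugates of one homomorphism.
\end{abstract}

\maketitle

\section{Definitions, notation, main statement}

Throughout, $\ell$ is an odd prime and $K$ is a field with
$\fchar(K)\ne\ell$ that contains a primitive $\ell$th root of unity $\zeta$.
We fix an algebraic closure $K_a$ and put $\Gal(K)=\Aut(K_a/K)$. Homomorphisms
and isogenies of abelian varieties are taken over $K_a$ unless we say
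otherwise. We put $\Hom^0=\Hom\otimes\Q$ and $\End^0=\End\otimes\Q$, and
$\Omega^1(X)$ is the $K_a$-vector space of regular $1$-forms on a variety $X$.

For a separable polynomial $f\in K[x]$, let $\RR_f\subset K_a$ be its set of
roots and $\Gal(f)$ its Galois group, viewed as a group of permutations of
$\RR_f$. The smooth projective model of $y^\ell=f(x)$ is denoted by
$C_{f,\ell}$, and its Jacobian by $J(C_{f,\ell})$.

Our purpose is to give a new proof of \cite[Theorem 1.1]{Z06}.

\begin{thm}[Main Theorem; Zarhin]\label{main}
Let $f,h\in K[x]$ be separable irreducible polynomials, of degrees $n\ge4$ and
$m\ge4$, whose splitting fields are linearly disjoint over $K$. Assume that
\begin{enumerate}
\item[(i)] $\Gal(f)$ is doubly transitive on $\RR_f$, and $3$-transitive if
$\ell\mid n$;
\item[(ii)] $\Gal(h)$ is doubly transitive on $\RR_h$, and $3$-transitive if
$\ell\mid m$.
\end{enumerate}
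If there is a nonzero homomorphism, in either direction, between
$J(C_{f,\ell})$ and $J(C_{h,\ell})$, then $p=\fchar(K)>0$ and the two
Jacobians are isogenous to self-products of one abelian variety $Z$ defined
over $\bar\F_p$.
\end{thm}

Condition (ii) is printed in \cite{Z06} with $n$ in place of $m$. This is a
misprint: the proof given there, through \cite[Remark 4.1]{Z06}, uses (ii) as
stated above.

\begin{rem}
We keep the strategy of \cite{ZSh,ZL,Z06}, which is to show that the
homomorphisms between the two varieties, if there are any, span a whole space
$W$ of linear maps between their Tate modules. This is immediate when the
reduction of $W$ is a simple Galois module, as in \cite{ZSh}. Double
transitivity does not give simplicity (see \cite{Mortimer}); it gives only
that the reduction has no endomorphisms but scalars. In \cite{Z06} the gap is
bridged by descending to a finitely generated field and applying the
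semisimplicity theorem of Faltings, Zarhin and Mori, followed by Chevalley's
theorem on tensor products. (The sequel \cite{Z24} works under different
hypotheses.)

Here all three steps are replaced by the explicit operator \eqref{Phi}, whose
construction needs only Poincar\'e's reducibility theorem. In addition, one
count of orbits replaces Klemm's theorem and the computation of centralizers
in tensor products, and working with the product of the two Jacobians makes
the comparison of their powers in \cite[\S2]{Z06} unnecessary. In
characteristic zero the proof uses only textbook facts. In characteristic $p$
we need, as does \cite{Z06}, Grothendieck's theorem in order to pass from
complex multiplication to $\bar\F_p$.
\end{rem}

\begin{rem}
Several ingredients are borrowed, although we prove them in full. The operator
\eqref{Phi} is modelled on the classical proof of Schur's orthogonality
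relations. For the related idea of splitting algebraic classes off a Galois
module by means of a pairing, see \cite[\S2]{SZ}. Rescaling an equivariant
operator before reducing it is the device of \cite[Lemma 5.2]{Z06}.
Lemma \ref{curve}(i) is due to Poonen and Schaefer \cite{PS,Schaefer}. The
count of eigenvalues that rules out characteristic zero is Zarhin's
\cite[Theorem 3.6]{ZCrelle}, \cite[\S2]{Z23}. Bounding a centralizer by a
number of orbits is classical; compare \cite[Lemma 2.8]{Z26}.
\end{rem}

In \S\ref{statements} we state a theorem on abelian varieties with
multiplication by $\Z[\zeta_\ell]$ and draw a corollary from it. The Main
Theorem is deduced in \S\ref{proofmain}, and the theorem of
\S\ref{statements} is proved in \S\ref{proofs}.

\section{Cyclotomic multiplication: statements}\label{statements}

We use the following general facts about abelian varieties.
\begin{enumerate}
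\item[(A)] (Poincar\'e) Every abelian subvariety has a complement up to
isogeny \cite[\S19, Theorem 1]{Mumford}.
\item[(B)] Let $T_\ell$ denote the Tate module and
$V_\ell=T_\ell\otimes_{\Z_\ell}\Q_\ell$. The natural map
$\Hom^0(X,Y)\otimes_\Q\Q_\ell\to\Hom_{\Q_\ell}(V_\ell X,V_\ell Y)$ is
injective \cite[\S19, Theorem 3]{Mumford}.
\item[(C)] (Grothendieck) If $\fchar(K)=p>0$ and $\End^0(P)$ contains a
commutative semisimple $\Q$-algebra of dimension $2\dim P$, then $P$ is
isogenous over $K_a$ to an abelian variety defined over $\bar\F_p$
\cite[Theorem 1.1]{Oort}.
\end{enumerate}

Put $E=\Q(\zeta_\ell)$, $\OO=\Z[\zeta_\ell]$ and $\lambda=1-\zeta_\ell$. The
ring $\OO_\lambda=\OO\otimes\Z_\ell$ is a discrete valuation ring with
uniformizer $\lambda$, residue field $\F_\ell$ and fraction field
$E_\lambda=E\otimes_\Q\Q_\ell$. One has
$\ell\OO_\lambda=\lambda^{\ell-1}\OO_\lambda$.

\begin{defn}
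A \emph{cyclotomic pair} $(X,\delta_X)$ consists of a nonzero abelian variety
$X$ over $K$ and a $K$-endomorphism $\delta_X$ of $X$ such that
$1+\delta_X+\dots+\delta_X^{\ell-1}=0$. We write $X_\lambda$ for the Galois
module of points of $X(K_a)$ fixed by $\delta_X$.
\end{defn}

Letting $\zeta_\ell$ act as $\delta_X$, we embed $E$ in $\End^0(X)$. The
$\OO_\lambda$-module $T_\ell X$ is finitely generated and torsion-free, hence
free of rank
\[
r_X=\frac{2\dim X}{\ell-1},
\]
and $\Gal(K)$ acts on it $\OO_\lambda$-linearly. The group $X_\lambda$ is
killed by $\ell$, so it is the kernel of $\lambda$ in $T_\ell X/\ell T_\ell X$.
Multiplication by $\lambda^{\ell-2}$ therefore gives an isomorphism of Galois
modules
\begin{equation}\label{reduction}
T_\ell X/\lambda T_\ell X\cong X_\lambda .
\end{equation}
In particular $\dim_{\F_\ell}X_\lambda=r_X$. If $\ell\nmid a$, then
$(X,\delta_X^a)$ is again a cyclotomic pair, with the same $X_\lambda$.

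\begin{thm}\label{key}
Let $(X,\delta_X)$ and $(Y,\delta_Y)$ be cyclotomic pairs such that
$\Hom(X,Y)\ne0$ and
\begin{equation}\label{scalar}
\End_{\Gal(K)}\bigl(\Hom_{\F_\ell}(X_\lambda,Y_\lambda)\bigr)=\F_\ell .
\end{equation}
Then, after $\delta_Y$ is replaced by $\delta_Y^a$ for a suitable $a$ prime to
$\ell$, the centralizer $D$ of $\delta=(\delta_X,\delta_Y)$ in
$\End^0(X\times Y)$ is a central simple $E$-algebra of dimension $r^2$, where
$r=r_X+r_Y$.
\end{thm}

The proof is postponed to \S\ref{proofs}.

\begin{cor}\label{dichotomy}
Under the assumptions of Theorem \ref{key} the following hold.
\begin{enumerate}
\item[(i)] If $\fchar(K)=0$, then $\delta_X$ has at most $(\ell-1)/2$ distinct
eigenvalues on $\Omega^1(X)$.
\item[(ii)] If $\fchar(K)=p>0$, then $X$ and $Y$ are isogenous to
self-products of one simple abelian variety $Z$ defined over $\bar\F_p$.
\end{enumerate}
\end{cor}

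\begin{proof}
Put $P=X\times Y$, so that $\dim P=r(\ell-1)/2$.

(i) Each eigenvalue of $\delta$ on $\Omega^1(P)=\Omega^1(X)\oplus\Omega^1(Y)$
defines an embedding $E\to K_a$. Its eigenspace is a nonzero right module over
$D\otimes_EK_a\cong\mathrm M_r(K_a)$, and so has dimension at least $r$. Since
$\dim\Omega^1(P)=r(\ell-1)/2$, there are at most $(\ell-1)/2$ eigenvalues.

(ii) A central idempotent of $\End^0(P)$ lies in the center $E$ of $D$, so it
is $0$ or $1$. By (A), all simple factors of $P$ are then isogenous to each
other. Write $D=\mathrm M_k(\Delta)$ with $\Delta$ a division algebra. The
diagonal matrices with entries in a maximal subfield of $\Delta$ form a
commutative semisimple algebra of dimension $r$ over $E$, that is, of dimension
$2\dim P$ over $\Q$. By (C), $P$ is isogenous to an abelian variety $P_0$
defined over $\bar\F_p$. Let $Z$ be a simple factor of $P_0$ over $\bar\F_p$.
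Extending an algebraically closed ground field creates no new endomorphisms
\cite[Theorem 3.19]{Conrad}, so $Z$ stays simple over $K_a$. Thus every simple
factor of $X$ or $Y$ is isogenous to $Z$.
\end{proof}

\section{Proof of the Main Theorem}\label{proofmain}

Let $f\in K[x]$ be separable of degree $n\ge4$, and put $X=J(C_{f,\ell})$. The
automorphism $\delta_f:(x,y)\mapsto(x,\zeta y)$ of $C_{f,\ell}$ induces a
$K$-automorphism $\delta_X$ of $X$. The sum of the $\ell$ translates of a
degree zero divisor under the powers of $\delta_f$ is pulled back from the
$x$-line, hence is principal. So $(X,\delta_X)$ is a cyclotomic pair. We write
$\F_\ell^{\RR_f}$ for the permutation module with basis $\RR_f$.

\begin{lem}\label{curve}
Suppose that $\ell\nmid n$. Then
\begin{enumerate}
\item[(i)] $\F_\ell^{\RR_f}\cong\F_\ell\oplus X_\lambda$ as Galois modules;
\item[(ii)] $\delta_X$ has at least $(\ell+1)/2$ distinct eigenvalues on
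$\Omega^1(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The degree $\ell$ map $x:C_{f,\ell}\to\mathbf P^1$ is totally and tamely
ramified at the points $Q_\alpha=(\alpha,0)$, $\alpha\in\RR_f$, and at a single
point $\infty$ over infinity. It is unramified elsewhere. Hence
\begin{gather*}
\divi(x-\alpha)=\ell(Q_\alpha-\infty),\qquad
\divi(y)=\sum_\alpha(Q_\alpha-\infty),\\
\divi(dx)=(\ell-1)\sum_\alpha Q_\alpha-(\ell+1)\infty .
\end{gather*}
The last formula gives $2\dim X=(n-1)(\ell-1)$, so
$\dim_{\F_\ell}X_\lambda=n-1$.

(i) Sending $\alpha$ to the class of $Q_\alpha-\infty$ defines a Galois
homomorphism $\F_\ell^{\RR_f}\to X_\lambda$. Suppose that
$\sum a_\alpha(Q_\alpha-\infty)=\divi(\phi)$. This divisor is fixed by
$\delta_f$, so $\phi\circ\delta_f=\zeta^j\phi$ for some $j$, and
$\phi/y^j\in K_a(x)$. The order $a_\alpha-j$ of $\phi/y^j$ at $Q_\alpha$ is
then divisible by $\ell$ for every $\alpha$. Thus the kernel lies in the line
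of constant vectors. By dimensions, it equals that line and the map is onto.
As $\ell\nmid n$, the vectors with coordinate sum zero form a Galois-stable
complement to the kernel.

(ii) The form $dx/y^i$ has divisor
$(\ell-1-i)\sum_\alpha Q_\alpha+(ni-\ell-1)\infty$. It is regular for
$(\ell-1)/2\le i\le\ell-1$, because then $ni\ge2(\ell-1)\ge\ell+1$. This gives
$(\ell+1)/2$ eigenvectors in $\Omega^1(C_{f,\ell})=\Omega^1(X)$, with the
distinct eigenvalues $\zeta^{-i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Linear disjointness means that $\Gal(K)$ maps onto $\Gal(f)\times\Gal(h)$.

We first reduce, in the usual way, to degrees prime to $\ell$. Suppose that
$\ell\mid n$, so that $n\ge5$. Choose $\alpha\in\RR_f$. Over $K(\alpha)$ the
substitution $t=1/(x-\alpha)$, $z=t^{n/\ell}y$ identifies $C_{f,\ell}$ with the
curve
\[
z^\ell=f_1(t):=t^nf(\alpha+1/t).
\]
The polynomial $f_1$ has degree $n-1\ge4$, and its roots are the
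$1/(\alpha'-\alpha)$ with $\alpha'\in\RR_f\setminus\{\alpha\}$. Its Galois
group over $K(\alpha)$ is the stabilizer of $\alpha$ in $\Gal(f)$, which is
doubly transitive on these roots by (i). Moreover $\Gal(K(\alpha))$ maps onto
the product of this stabilizer and $\Gal(h)$. So we may replace $(K,f,h)$ by
$(K(\alpha),f_1,h)$. After doing the same for $h$ if necessary, we have
$\ell\nmid nm$.

Put $X=J(C_{f,\ell})$ and $Y=J(C_{h,\ell})$. The Galois module
$M=\Hom_{\F_\ell}(\F_\ell^{\RR_f},\F_\ell^{\RR_h})$ is the permutation module
on $\RR_f\times\RR_h$. Its endomorphisms are the matrices whose entries are
constant on the Galois orbits in $(\RR_f\times\RR_h)^2=\RR_f^2\times\RR_h^2$.
By double transitivity there are $2\cdot2$ such orbits, so
$\End_{\Gal(K)}(M)$ has dimension $4$. But Lemma \ref{curve}(i) splits $M$ into
four nonzero summands:
\[
M\cong\F_\ell\oplus X_\lambda^*\oplus Y_\lambda\oplus
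\Hom_{\F_\ell}(X_\lambda,Y_\lambda).
\]
Each of them must therefore have only scalar endomorphisms. This proves
\eqref{scalar}.

By symmetry we may assume that the given nonzero homomorphism goes from $X$ to
$Y$, so Corollary \ref{dichotomy} applies. Its part (i) and
Lemma \ref{curve}(ii) exclude characteristic zero. Its part (ii) is the
required conclusion.
\end{proof}

\section{Cyclotomic multiplication: proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{key}]
\emph{Step 1: two $E$-linear homomorphisms.}
Take $0\ne\psi\in\Hom(X,Y)$, and for $0\le a\le\ell-1$ put
\[
\psi_a=\sum_{k=0}^{\ell-1}\delta_Y^{ak}\,\psi\,\delta_X^{-k}.
\]
Then $\delta_Y^a\psi_a=\psi_a\delta_X$. The cyclotomic equations for $\delta_X$
and $\delta_Y$ give $\psi_0=0$ and $\sum_a\psi_a=\ell\psi\ne0$. Hence
$u:=\psi_a$ is nonzero for some $a\ne0$. Replacing $\delta_Y$ by $\delta_Y^a$,
which does not affect \eqref{scalar}, we have $\delta_Yu=u\delta_X$.

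By (A), up to isogeny $u$ is the projection of $X$ onto a direct factor,
followed by the inclusion of that factor as a direct factor of $Y$. So there
is $v_0\in\Hom^0(Y,X)$ with $uv_0u=u$. The element
\[
v=\frac1\ell\sum_{k=0}^{\ell-1}\delta_X^{k}\,v_0\,\delta_Y^{-k}
\in\Hom^0(Y,X)
\]
satisfies $\delta_Xv=v\delta_Y$ and $uvu=u$. By (B), $vu$ acts on $V_\ell X$ as
a nonzero $E_\lambda$-linear idempotent. Writing $\tr$ for the trace over
$E_\lambda$, we see that $\tr(vu)$ is a positive integer.

\smallskip
\emph{Step 2: a sum over the conjugates.}
Put
\[
W=\Hom_{E_\lambda}(V_\ell X,V_\ell Y),\qquad
W'=\Hom_{E_\lambda}(V_\ell Y,V_\ell X).
\]
The group $\Gal(K)$ acts $E_\lambda$-linearly on both spaces by conjugation,
and it preserves the perfect pairing $(w',w)\mapsto\tr(w'w)$ between them. The
pair $(u,v)$ is defined over a finite extension of $K$, so it has finitely
many Galois conjugates $(u_1,v_1),\dots,(u_s,v_s)$. Since $\delta$ is defined
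over $K$, all the $u_i$ and $v_i$ lie in $D$. They act on the Tate modules as
elements of $W$ and $W'$ respectively. Define
\begin{equation}\label{Phi}
\Phi:W\to W,\qquad \Phi(w)=\sum_{i=1}^s\tr(v_iw)\,u_i .
\end{equation}
This operator commutes with $\Gal(K)$, because $\Gal(K)$ permutes the pairs
$(u_i,v_i)$. It is nonzero, because $E_\lambda$ has characteristic zero and
\[
\tr\Phi=\sum_{i=1}^s\tr(v_iu_i)=s\tr(vu)\ne0 .
\]

We claim that $\Phi$ is bijective. The lattice
$L=\Hom_{\OO_\lambda}(T_\ell X,T_\ell Y)$ in $W$ is Galois-stable, and
\eqref{reduction} identifies $L/\lambda L$ with
$\Hom_{\F_\ell}(X_\lambda,Y_\lambda)$. As $\Phi\ne0$, there is $e\in\Z$ such
that $\lambda^e\Phi$ maps $L$ into $L$ but not into $\lambda L$. The induced
endomorphism of $L/\lambda L$ is nonzero and commutes with $\Gal(K)$. By
\eqref{scalar} it is a nonzero scalar. Hence $\det(\lambda^e\Phi)$ is a unit of
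$\OO_\lambda$, which proves the claim.

It now follows from \eqref{Phi} that the $u_i$ span $W$. The transpose of
$\Phi$ is the operator $w'\mapsto\sum_i\tr(w'u_i)\,v_i$ on $W'$. It is also
bijective, so the $v_i$ span $W'$.

\smallskip
\emph{Step 3: the centralizer.}
By (B) we have an embedding of $E_\lambda$-algebras
\[
D\otimes_EE_\lambda=D\otimes_\Q\Q_\ell\hookrightarrow
\End_{E_\lambda}(V_\ell X\oplus V_\ell Y)\cong\mathrm M_r(E_\lambda).
\]
By Step 2 its image contains the two off-diagonal blocks $W$ and $W'$. Their
products span the two diagonal blocks, so the embedding is onto. Thus
$D\otimes_EE_\lambda\cong\mathrm M_r(E_\lambda)$, and $D$ is a central simple
$E$-algebra of dimension $r^2$.
\end{proof}

\end{document}
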